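\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,latexsym}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\P{{\mathbb P}}
\def\A{{\mathcal A}}
\def\E{{\mathcal E}}
\def\I{{\mathcal I}}
\def\O{{\mathcal O}}
\def\Y{{\mathcal Y}}
\def\ZZ{{\mathcal Z}}
\def\mm{{\mathfrak m}}
\def\cl{\mathrm{cl}}
\def\Per{\mathrm{Per}}
\def\dv{\mathrm{div}\,}

\begin{document}

\begin{center}
{\Large Rational Massey products in Lawson homology}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip7mm

\begin{center}
{\bf \S 1. Introduction}
\end{center}

In this paper we construct smooth complex projective varieties whose Lawson
homology with rational coefficients has nontrivial triple Massey products.
This answers a question of Hu \cite{Hu2}.

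The Lawson homology groups of a projective variety $X$ are the homotopy groups
$$
L_pH_k(X)=\pi_{k-2p}\,\ZZ_p(X)
$$
of the topological group of algebraic $p$-cycles on $X$ \cite{La}. For $p=0$
they are the singular homology groups, and for $k=2p$ they are the groups of
cycles modulo algebraic equivalence. If $X$ is smooth, they form a ring under
intersection. When indexed by codimension, this ring is called the morphic
cohomology $L^qH^m(X)$ \cite{FG,FL1,FL2}. The multiplication is defined on
cochains, so that there are Massey products.

By the theorem of Deligne, Griffiths, Morgan, and Sullivan \cite{DGMS}, the
Massey products in the rational singular cohomology of $X$ are trivial. This
theorem does not extend to all finer theories. Placini, Stelzig, and Zoller
found nontrivial Aeppli--Bott--Chern--Massey products on compact K\"ahler
manifolds \cite{PSZ}, and Magalh\~aes related such products to mixed Hodge
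theory \cite{Ma}. These invariants vary continuously with the complex structure,
and their nonvanishing does not give a nonzero class in Lawson homology, where
continuous families of cycles are identified.

Massey products in Lawson homology were recently studied by Hu. He constructed
a nontrivial integral product which is invisible in singular homology
\cite[Theorem 1.4]{Hu2}. His construction uses torsion classes and gives nothing
after tensoring with $\Q$. The following problem was posed in
\cite[\S 15]{Hu2}:

\smallskip

{\it Is there a smooth complex projective variety with a triple Massey product
in rational Lawson homology which is defined and is nonzero modulo its
indeterminacy?}

\smallskip

We show that there is, and that the three classes may be taken to be divisors.
From now on all homology and cohomology groups have rational coefficients.
Our results are as follows.

\smallskip

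{\bf Theorem A} {\it There is a simply connected smooth projective fourfold $X$,
obtained by blow-ups from a sextic in $\P^5$, with divisor classes $a,b,c$ such
that $ab=bc=0$ in the Chow ring and the Massey product
$$
\langle a,b,c\rangle\subset L^3H^5(X)=L_1H_3(X)
$$
does not contain zero.}

\smallskip

{\bf Theorem B} {\it Any smooth complex projective variety of dimension at least
$6$ has an iterated blow-up along smooth centers on which three classes of
algebraic cycles have a nontrivial Massey product in rational Lawson homology.
In particular, such products exist on rational varieties.}

\smallskip

{\bf Theorem C} {\it On a smooth complex projective variety of dimension at most
$3$, any defined triple Massey product of classes of algebraic cycles in rational
Lawson homology is trivial.}

\smallskip

Hence nontrivial rational triple products of cycle classes exist exactly in
dimensions $n\geq 4$, and in all these dimensions the rational morphic cochain
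algebra need not be formal. The variety of Theorem A has no singular cohomology
in odd degrees, so the whole product lies in the kernel of the cycle map.

The proof of Theorem A has two steps. Let $Z\subset\P^2$ be the union of a line
and a conic meeting at two points, and let $Y$ be a sextic fourfold containing
the Segre image of $\P^1\times Z$. The loop in $Z$ gives a loop of lines in $Y$,
i.e., a class $\lambda\in L_1H_3(Y)$.

1) {\it Detection.} For most $Y$ in a suitable pencil the class $\lambda$ has a
nonzero Abel--Jacobi invariant. We see this by letting $Y$ acquire a node on a
double line of $\P^1\times Z$.

2) {\it Realization.} On a blow-up $X$ of $Y$ there is a triple product of
divisors with a value that projects to $\pm\lambda$. The Abel--Jacobi invariant
vanishes on the indeterminacy of this product.

The invariant which we use is due to Hu \cite{Hu1} (see also \cite{W}). The
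detection of cycles by the monodromy of integrals over chains goes back to
Griffiths \cite{Gr}. Classes supported on a cycle of subvarieties, and their
regulators, were studied for higher Chow groups in \cite{Co,MS,CDKL}.
Transversally to the lines, our first two blow-ups are those of two curves
meeting at two points, as in Hironaka's example \cite[Appendix B]{Ha}, but they
are made in the same order at both points. Theorem B is derived from Theorem A by
the argument which Babenko and Taimanov used for triple products in symplectic
blow-ups \cite[Theorem C]{BT}.

We do not treat products of arbitrary Lawson classes on threefolds. Also, our
argument excludes a countable set of sextics, and so it does not give examples
over number fields. For longer products we propose the following

\smallskip

{\bf Conjecture} \ {\it For any $k\geq 3$ there is a smooth projective variety of
dimension $k+1$ with a nontrivial $k$-tuple Massey product of divisor classes in
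rational Lawson homology.}

\smallskip

For $k=3$ this is Theorem A.

\begin{center}
{\bf \S 2. Massey products and some constructions of the theory of cycles}
\end{center}

{\bf 2.1. Lawson homology and morphic cohomology.}

For a quasiprojective variety $U$, possibly reducible, with a projective closure
$\bar U$ one puts $\ZZ_p(U)=\ZZ_p(\bar U)/\ZZ_p(\bar U\setminus U)$ and
$$
L_pH_k(U)=\pi_{k-2p}\,\ZZ_p(U)\otimes\Q .
$$
We shall use the following known facts.

1) \cite{FG,LF1,LF2} These groups are covariant for proper maps and contravariant
for flat maps. For a closed subset $W\subset U$ there is an exact sequence
$$
\dots\to L_pH_k(W)\to L_pH_k(U)\to L_pH_k(U\setminus W)
\stackrel{\partial}{\to}L_pH_{k-1}(W)\to\dots .
$$
There is a natural cycle map $\cl$ to Borel--Moore homology, which is an
isomorphism for $p=0$. Line bundles act by intersection with their first Chern
classes, and the projective bundle formula holds. In particular,
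\begin{equation}
L_pH_k(\P^1\times U)\simeq L_{p-1}H_{k-2}(U)\oplus L_pH_k(U).
\label{pb}
\end{equation}

2) \cite{FL1,FL2,F} On smooth varieties the morphic cohomology is a contravariant
functor to bigraded commutative rings, and $\cl:L^qH^m(U)\to H^m(U)$ is a natural
ring homomorphism. If $U$ is smooth of dimension $n$ and $W\subset U$ is closed,
then there is a duality isomorphism
$$
L^qH^m_W(U)\simeq L_{n-q}H_{2n-m}(W).
$$
It respects the exact sequences of supports and takes multiplication by a divisor
class to intersection with this class. The projection formula holds. For a smooth
projective $U$ the map $\cl$ is an isomorphism if $q\geq n$ or if $q=m=1$.

3) \cite{He} Morphic cohomology is represented by a strict motivic ring spectrum.
Hence with rational coefficients it is the cohomology of an associative
differential graded algebra
$$
\A(U)=\oplus_{q\geq 0}\,\A(q)(U),\ \ \ H^m(\A(q)(U))=L^qH^m(U),
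$$
which is functorial in the smooth variety $U$. The groups $L^qH^m_W(U)$ are the
cohomology groups of the homotopy fiber of $\A(U)\to\A(U\setminus W)$.

The proofs of Theorems A and B use nothing else about cochains. They apply to any
functorial multiplicative model of morphic cohomology.

\smallskip

{\bf 2.2. Triple products and supports.}

We need only classes of even degree. Let $a,b,c$ be such classes, represented by
cocycles $\alpha,\beta,\gamma\in\A(X)$, and let $ab=bc=0$. A {\it defining
system} is a pair of cochains $\varphi,\psi$ such that
$$
d\varphi=\alpha\beta,\ \ \ d\psi=\beta\gamma .
$$

\begin{definition}
The Massey product $\langle a,b,c\rangle$ is the set of the classes of the
cocycles $\varphi\gamma-\alpha\psi$ for all defining systems. It is called trivial
if it contains zero.
\end{definition}

This set depends only on $a,b,c$, is natural for homomorphisms of algebras, and is
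preserved by quasiisomorphisms \cite{May}. It is a coset of the subspace of the
elements $ay+y'c$ of the appropriate bidegree, which is called the indeterminacy.
For divisor classes the product lies in $L^3H^5(X)$, and the indeterminacy equals
\begin{equation}
a\cdot L^2H^3(X)+L^2H^3(X)\cdot c .
\label{ind}
\end{equation}
In a formal algebra all defined triple products are trivial.

For a class $\xi$ of even degree we have
\begin{equation}
\langle a,b,c\rangle\,\xi\subset\langle a,b,c\xi\rangle=\langle a,b,\xi c\rangle
\subset\langle a,b\xi,c\rangle .
\label{jug}
\end{equation}
To obtain the first inclusion one multiplies $\psi$ on the right by a cocycle
representing $\xi$. To obtain the second one does the same with $\varphi$.

The next lemma enables us to find a value of the product without computing with
cochains.

\begin{lemma}
\label{support}
Let $B\subset D$ be closed subsets of a smooth variety $X$. Let
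$a,c\in L^1H^2(X)$, $b\in L^1H^2_B(X)$, and
$u\in L^2H^3_{D\setminus B}(X\setminus B)$ satisfy
$$
\partial u=ab,\ \ \ bc=0\ \ \ \mbox{in}\ \ L^2H^4_B(X).
$$
Then $\langle a,b,c\rangle$ is defined on $X$ and contains the image of a class
$\mu\in L^3H^5_D(X)$ whose restriction to $X\setminus B$ equals $uc$.
\end{lemma}

{\sl Proof.} Replacing the algebras by quasiisomorphic ones, we may assume that
both maps in
$$
\A(X)\to\A(X\setminus B)\to\A(X\setminus D)
$$
are surjective. Let $I_B\subset I_D$ be the kernels of the first map and of the
composition. They are two-sided ideals. The complexes $I_B$, $I_D$, and $I_D/I_B$
compute the cohomology with supports in $B$, $D$, and $D\setminus B$.

Choose $\beta$ in $I_B$, and lift a representative of $u$ to $\varphi\in I_D$. The
cocycles $d\varphi$ and $\alpha\beta$ are cohomologous in $I_B$. After adding to
$\varphi$ an element of $I_B$ we have $d\varphi=\alpha\beta$. There is also
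$\psi\in I_B$ with $d\psi=\beta\gamma$. The cocycle $\varphi\gamma-\alpha\psi$
lies in $I_D$ and is congruent to $\varphi\gamma$ modulo $I_B$. We take for $\mu$
its class. This proves the lemma.

\smallskip

{\bf 2.3. The Abel--Jacobi invariant of a loop of curves.}

Let $Y$ be a smooth projective fourfold with $H_3(Y)=0$, and let $\Omega$ be a
holomorphic $4$-form on $Y$. Denote by $\Per(\Omega)\subset\C$ the $\Q$-vector
space of its integrals over the classes from $H_4(Y)$.

A loop in $\ZZ_1(Y)$ is homotopic to one which is piecewise linear with respect to
semialgebraic triangulations of the Chow varieties. Such a loop sweeps out a
$3$-cycle $\theta$, which represents its image under $\cl$. Take a rational chain
$\Xi$ with $\partial\Xi=\theta$ and assign to the loop the number $\int_\Xi\Omega$.
By \cite{Hu1}, this rule defines a homomorphism
$$
\Phi:L_1H_3(Y)\to\C/\Per(\Omega).
$$
It is the value at $\Omega$ of Hu's Abel--Jacobi map, whose target in this
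bidegree is $H^{4,0}(Y)^{\ast}/H_4(Y)$. The reason for homotopy invariance is that
a homotopy of loops sweeps out a $4$-chain formed by complex curves, and a form of
type $(4,0)$ vanishes on a real $4$-plane which contains a complex line.

\begin{lemma}
\label{vanish}
Let $\pi:X\to Y$ be a morphism from a smooth projective fourfold with $H^3(X)=0$.
Then $\Phi(\pi_{\ast}(ay))=0$ for any divisor class $a$ on $X$ and any
$y\in L^2H^3(X)$.
\end{lemma}

{\sl Proof.} By linearity we may assume that $a$ is the class of a smooth very
ample divisor $i:C\to X$. Then $ay=i_{\ast}i^{\ast}y$. The class
$i^{\ast}y\in L^2H^3(C)=L_1H_3(C)$ satisfies $\cl(i^{\ast}y)=i^{\ast}\cl(y)=0$.
Hence the corresponding $3$-cycle bounds a rational chain in $C$, and we can take
for $\Xi$ the image of this chain in $Y$. Since $\dim C=3$, the pull-back of
$\Omega$ to $C$ is zero. This proves the lemma.

Notice that we do not need to know the group $L^2H^3(X)$ itself.

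\begin{center}
{\bf \S 3. Rational Massey products in projective varieties}
\end{center}

{\bf 3.1. A loop of lines and a pencil of sextics.}

Let $Z_1$ be a line and $Z_2$ a smooth conic in $\P^2$ which meet at two distinct
points. Embed $\Sigma=\P^1\times\P^2$ into $\P^5$ by the Segre map and put
$$
Z=Z_1\cup Z_2,\ \ \ \Gamma_j=\P^1\times Z_j,\ \ \
\Gamma=\Gamma_1\cup\Gamma_2=\P^1\times Z .
$$
The surfaces $\Gamma_1$ and $\Gamma_2$ meet along two disjoint lines $\ell$ and
$\ell'$. We choose coordinates on $Z_j\simeq\P^1$ so that the projections
$f_j:\Gamma_j\to\P^1$ satisfy
$$
f_j^{-1}(0)=\ell,\ \ \ f_j^{-1}(\infty)=\ell',\ \ \ j=1,2.
$$
The path
\begin{equation}
s\mapsto [f_1^{-1}(s)]-[f_2^{-1}(s)],\ \ \ 0\leq s\leq\infty,
\label{loop}
\end{equation}
begins and ends at the zero cycle. It defines a class $\lambda\in L_1H_3(\Gamma)$
and sweeps out a cycle $\theta$, which is the product of $\P^1$ and a generator of
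$H_1(Z)=\Q$. In particular, $\lambda\neq 0$. The group $\ZZ_1(Z)$ is discrete, so
$L_1H_3(Z)=0$, and (\ref{pb}) gives
\begin{equation}
L_1H_3(\Gamma)=\Q\,\lambda .
\label{one}
\end{equation}

Fix a point $o\in\ell$. There are holomorphic coordinates $t,x,y,z,w$ on $\P^5$
centered at $o$ such that
$$
\Gamma_1=\{y=z=w=0\},\ \ \Gamma_2=\{x=z=w=0\},\ \ f_1=x,\ \ f_2=y .
$$
The ideal $\I$ of $\Gamma$ is generated near $o$ by $xy$, $z$, and $w$. We
trivialize $\O(1)$ near $o$ and denote by $\mm$ the maximal ideal of this point.

\begin{lemma}
\label{pencil}
There are sextic forms $F_0$ and $F_1$ vanishing on $\Gamma$ such that
$$
F_0\equiv xy+tz+w^2\ \ {\rm mod}\ \mm^3,\ \ \ \ F_1\equiv w\ \ {\rm mod}\ \mm^2,
$$
and $o$ is the only singular point of the hypersurface $F_0=0$.
\end{lemma}

{\sl Proof.} The variety $\Sigma$ is projectively normal and is cut out by
quadrics, and $\O_\Sigma(3)(-\Gamma)=\O(3,0)$ is generated by its sections. Hence
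$\I(3)$ is generated by its sections. Multiplying them by cubic forms, we obtain
any element of $\I/\mm^2\I$ at $o$. This gives $F_1$ and a sextic form $F$ which
vanishes on $\Gamma$ and has the jet required for $F_0$.

Let $T$ be the span of the products of sections of $\I(3)$ with cubic forms lying
in $\mm^2$. The elements of $T$ lie in $\mm^3$ and generate $\I(6)$ outside $o$.
Put $F_0=F+G$ with a general $G\in T$. By Bertini's theorem the hypersurface
$F_0=0$ is smooth outside $\Gamma$.

At a point $p\in\Gamma\setminus\{o\}$ the differential of $F+G$ runs over the
whole annihilator of the Zariski tangent space of $\Gamma$. Therefore a
singularity at $p$ imposes three conditions on $G$ if $p$ lies in the
two-dimensional set $\Gamma\setminus(\ell\cup\ell')$. It imposes two conditions if
$p$ lies in the one-dimensional set $(\ell\cup\ell')\setminus\{o\}$. So for a
general $G$ there are no such points. This proves the lemma.

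\smallskip

Put $F_\varepsilon=F_0+\varepsilon F_1$ and $Y_\varepsilon=\{F_\varepsilon=0\}$,
where $\varepsilon$ lies in a small disc $\Delta$. By the Morse lemma with a
parameter, near $o$ there are coordinates depending holomorphically on
$\varepsilon$ in which
\begin{equation}
F_\varepsilon=v_1^2+\dots+v_5^2-\rho(\varepsilon),\ \ \ \
\rho(\varepsilon)=\varepsilon^2/4+O(\varepsilon^3).
\label{morse}
\end{equation}
Hence for $\varepsilon\in\Delta^{\ast}=\Delta\setminus\{0\}$ the sextic
$Y_\varepsilon$ is smooth. By the Lefschetz theorem it is simply connected and has
no cohomology in odd degrees. It carries a nowhere vanishing holomorphic $4$-form
$\Omega_\varepsilon$, the residue of the standard $5$-form on $\P^5$ with the
denominator $F_\varepsilon$.

\smallskip

{\bf 3.2. Detection of the loop.}

The aim of this subsection is to prove the following statement.

\begin{proposition}
\label{detect}
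For all but countably many $\varepsilon\in\Delta^{\ast}$ the image of $\lambda$ in
$L_1H_3(Y_\varepsilon)$ satisfies
$\Phi(\lambda)\neq 0$ in $\C/\Per(\Omega_\varepsilon)$.
\end{proposition}

Let $\Y\subset\P^5\times\Delta$ be the total space of the family and let
$\Y^{\ast}$ be its part over $\Delta^{\ast}$. Using a Hermitian metric on $\P^5$,
take the shortest vector $\nu$ of type $(1,0)$ such that
$dF_\varepsilon(\nu)=-F_1$. The smooth field
$\zeta=\partial/\partial\varepsilon+\nu$ is tangent to $\Y^{\ast}$ and defines a
parallel transport of the fibers. Since $F_1$ vanishes on $\Gamma$, this transport
fixes $\Gamma$ pointwise.

Fix $\varepsilon_0\in\Delta^{\ast}$. Let $S$ be the circle
$|\varepsilon|=|\varepsilon_0|$, and let $h$ be the diffeomorphism of
$Y_{\varepsilon_0}$ given by the transport along $S$. Let
$\sigma\in H_4(Y_{\varepsilon_0})$ be the class of the vanishing sphere of
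(\ref{morse}). We recall two facts of the Picard--Lefschetz theory
\cite[Chapters 2, 3]{V}. First, $\sigma$ spans the kernel of
$H_4(Y_{\varepsilon_0})\to H_4(\Y)$. Second, one turn of $\rho$ around zero acts on
$H_4$ as a reflection, because the complex dimension of the fibers is even. Since
$\rho$ has a double zero, $h$ acts trivially on $H_4(Y_{\varepsilon_0})$.

Choose a rational chain $\Xi$ in $Y_{\varepsilon_0}$ with $\partial\Xi=\theta$.
Since $h$ fixes $\theta$, the chain $h\Xi-\Xi$ is a cycle.

\begin{lemma}
\label{variation}
We have $[h\Xi-\Xi]=\kappa\sigma$ with $\kappa\neq 0$.
\end{lemma}

{\sl Proof.} The trace of $\Xi$ under the transport along $S$ is a homology in
$\Y^{\ast}$ between $h\Xi-\Xi$ and $\pm\,\theta\times S$. The latter cycle bounds,
up to sign, the chain
$$
\Theta=\theta\times\{|\varepsilon|\leq|\varepsilon_0|\}\subset\Gamma\times\Delta
\subset\Y .
$$
Hence $[h\Xi-\Xi]=\kappa\sigma$ for some $\kappa\in\Q$. It remains to show that
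$\theta\times S$ is not homologous to zero in $\Y^{\ast}$.

The only singular point of $\Y$ is $(o,0)$, and it is an ordinary double point.
Let $\widetilde\Y$ be the blow-up of this point. It is smooth and contains
$\Y^{\ast}$. Its exceptional divisor is the smooth four-dimensional quadric
$$
Q=\{xy+tz+w^2+\varepsilon w=0\}.
$$
The strict transform $W_j$ of $\Gamma_j\times\Delta$ is a closed complex
submanifold of codimension $2$ in $\widetilde\Y$. It meets $Q$ transversally along
a plane $P_j$, where
$$
P_1=\{y=z=w=0\},\ \ \ P_2=\{x=z=w=0\}.
$$
These planes meet along a line, so they belong to different families on $Q$.
Therefore in $Q$ we have $P_1\cdot P_1=1$ and $P_1\cdot P_2=0$.

Near $(o,0)$ the chain $\Theta$ is the difference of the half-spaces
$$
\{x\in\R_{\geq 0},\ y=z=w=0\}\ \ \ \mbox{and}\ \ \
\{y\in\R_{\geq 0},\ x=z=w=0\},
$$
in which $t$ and $\varepsilon$ are arbitrary complex numbers. Remove from $\Theta$
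a small ball centered at $(o,0)$. We see that $\theta\times S$ is homologous in
$\widetilde\Y$ to the difference of two four-dimensional hemispheres with a common
boundary. Let the radius of the ball tend to zero. The first hemisphere tends to
its image in $P_1$ under the map $(x,t,\varepsilon)\mapsto(x:t:\varepsilon)$. This
is the characteristic map of the top cell of $P_1$. In the same way the second
hemisphere tends to the top cell of $P_2$. Thus
$$
[\theta\times S]=\pm([P_1]-[P_2])\ \ \mbox{in}\ \ H_4(\widetilde\Y).
$$
The intersection number of this class with $W_1$ equals
$\pm(P_1-P_2)\cdot P_1=\pm 1$. Hence the class is nonzero, which proves the lemma.

\smallskip

{\sl Proof of Proposition \ref{detect}.} For $\eta\in H_4(Y_{\varepsilon_0})$
transport the chain $\Xi-\eta$ along paths in $\Delta^{\ast}$ and put
$$
J_\eta(\varepsilon)=\int_{(\Xi-\eta)_\varepsilon}\Omega_\varepsilon .
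$$
Homotopic paths give chains which differ by a boundary. Hence $J_\eta$ is a
function on the universal covering of $\Delta^{\ast}$.

This function is holomorphic. Indeed, extend the forms $\Omega_\varepsilon$ to a
smooth form $\widehat\Omega$ of type $(4,0)$ on $\Y^{\ast}$. Locally it is the sum
of a holomorphic form and a form divisible by $d\varepsilon$. The derivative
$\partial J_\eta/\partial\bar\varepsilon$ is the integral of the Lie derivative
$$
d\,\iota_{\bar\zeta}\widehat\Omega+\iota_{\bar\zeta}\,d\widehat\Omega=
\iota_{\bar\zeta}\,\bar\partial\widehat\Omega .
$$
This form is divisible by $d\varepsilon$ and therefore vanishes on the fibers.

Since $h$ acts trivially on $\eta$, Lemma \ref{variation} shows that one turn
around zero adds to $J_\eta$ the function $\kappa\int_\sigma\Omega_\varepsilon$.
In the coordinates (\ref{morse}) the form $\Omega_\varepsilon$ equals
$g\,dv_1\wedge\dots\wedge dv_5/dF_\varepsilon$ with a nonvanishing holomorphic
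function $g$. The sphere $\sigma$ is the real unit sphere multiplied by
$\rho^{1/2}$. Hence
$$
\int_\sigma\Omega_\varepsilon=\rho(\varepsilon)^{3/2}(K+o(1)),\ \ \ K\neq 0,
\ \ \ \varepsilon\to 0 .
$$
It follows that $J_\eta$ is not identically zero, and so it has at most countably
many zeroes. There are countably many classes $\eta$. If $\varepsilon$ is not the
image of a zero of any $J_\eta$, then
$\int_{\Xi_\varepsilon}\Omega_\varepsilon\notin\Per(\Omega_\varepsilon)$. This
proves the proposition.

\smallskip

{\bf 3.3. Realization of the loop by a Massey product.}

Fix $\varepsilon$ for which $\Phi(\lambda)\neq 0$ and put $Y=Y_\varepsilon$. We
construct $\pi:X\to Y$ in three steps:

1) blow up $\Gamma_1$, and denote by $R$ and $R'$ the ruled surfaces which are the
preimages of $\ell$ and $\ell'$;

2) blow up the strict transform of $\Gamma_2$;

3) blow up the strict transforms of $R$ and $R'$.

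Denote by $G_1$, $G_2$, $E$, and $E'$ the prime divisors on $X$ arising from
$\Gamma_1$, $\Gamma_2$, $R$, and $R'$. Put
$$
B=E\cup E',\ \ \ D=\pi^{-1}(\Gamma)=G_1\cup G_2\cup B .
$$

Let us describe $X$ over a neighborhood of a point of $\ell$. The description over
$\ell'$ is the same, with $1/f_j$ in place of $f_j$. There are local coordinates
$t,x,y,z$ on $Y$ such that
$$
\Gamma_1=\{y=z=0\},\ \ \Gamma_2=\{x=z=0\},\ \ f_1=x,\ \ f_2=y .
$$
All three steps are products of the $t$-axis with toric blow-ups of $\C^3$. Let
$e_1,e_2,e_3$ be the rays of the coordinate planes $x=0$, $y=0$, $z=0$. The three
steps add, in this order, the rays
$$
g_1=e_2+e_3,\ \ \ g_2=e_1+e_3,\ \ \ e=e_1+g_1=e_2+g_2,
$$
which correspond to $G_1$, $G_2$, and $E$. The maximal cones of the resulting fan
are spanned by the triples
\begin{equation}
(e,e_1,e_2),\ \ (e,e_2,g_1),\ \ (e,g_1,g_2),\ \ (e,g_2,e_1),\ \ (e_3,g_1,g_2).
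\label{fan}
\end{equation}

In particular, all the centers are smooth and are $\P^1$-bundles over $\P^1$.
Hence $X$ is a simply connected smooth projective fourfold with no cohomology in
odd degrees.

Let $D_1,D_2,D_3$ be the local divisors corresponding to $e_1,e_2,e_3$. We have
\begin{equation}
\begin{array}{ll}
\dv x=D_1+G_2+E, & \ \ D_1\cap G_1=\emptyset,\\
\dv y=D_2+G_1+E, & \ \ D_2\cap G_2=\emptyset,\\
\dv z=D_3+G_1+G_2+E, & \ \ D_3\cap E=\emptyset .
\end{array}
\label{div}
\end{equation}
It also follows from (\ref{fan}) that $E\to\ell$ is a bundle with the fiber
$\P^1\times\P^1$, and that $G_1$ and $G_2$ cut out on each fiber two lines from
different rulings.

Now put
$$
a=G_1-G_2,\ \ \ b=E-E',\ \ \ c_0=G_1+G_2+E+E' .
$$
We regard $b$ as a class with support in $B$. Let $H$ be the pull-back to $X$ of
the hyperplane class of $\P^5$.

\begin{lemma}
\label{first}
The cycle $a\cdot b$ is rationally equivalent to zero. There is a class
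$u\in L_2H_5(D\setminus B)$ such that $\partial u=ab$ in $L_2H_4(B)$ and, over
$\Gamma^{\circ}=\Gamma_1\setminus(\ell\cup\ell')$, the class $u$ is the flat
pull-back of $\pm\lambda|_{\Gamma^{\circ}}$.
\end{lemma}

{\sl Proof.} Consider the flat morphisms $\tilde f_j=f_j\circ\pi:G_j\to\P^1$ and
the family of $2$-cycles on $D$
$$
N(s)=[\tilde f_1^{-1}(s)]-[\tilde f_2^{-1}(s)],\ \ \ s\in\P^1 .
$$
Let $M$ be the part of $G_1\cap G_2$ which lies over $\ell$. By the first two
lines of (\ref{div}),
$$
[\tilde f_1^{-1}(0)]=M+G_1\cdot E,\ \ \ \ [\tilde f_2^{-1}(0)]=M+G_2\cdot E .
$$
Therefore $N(0)=a\cdot E$, and in the same way $N(\infty)=a\cdot E'$. Hence the
cycle $a\cdot b=N(0)-N(\infty)$ is rationally equivalent to zero.

The path $N(s)$, $0\leq s\leq\infty$, has both ends in $\ZZ_2(B)$. So it defines a
loop in $\ZZ_2(D)/\ZZ_2(B)$, and the boundary of its class is $\pm ab$. We take for
$u$ this class with the appropriate sign. Over $\Gamma^{\circ}$ the path is the
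preimage of the path (\ref{loop}). This proves the lemma.

\begin{lemma}
\label{second}
There is an integer $k$ such that the line bundle of the divisor $c=c_0-kH$ is
trivial on $B$.
\end{lemma}

{\sl Proof.} By the last line of (\ref{div}), the bundle $\O(c_0)$ is trivial on
the fibers of $E\to\ell$. Hence its restriction to $E$ is the pull-back of
$\O_\ell(k)$ for some $k$. Likewise its restriction to $E'$ is the pull-back of
$\O_{\ell'}(k')$.

On a fiber $\P^1\times\P^1$ the class $a$ has bidegree $(1,-1)$, and its square
equals $-2$. By Lemma \ref{first},
$$
0=a^2\cdot b\cdot c_0=-2k+2k' .
$$
So $k=k'$. Since $\ell$ and $\ell'$ are lines and $E\cap E'=\emptyset$, the lemma
follows.

\smallskip

Thus $ab=bc=0$ in the Chow ring of $X$, and moreover $bc=0$ in
$L_2H_4(B)=L^2H^4_B(X)$. By duality, $u$ belongs to
$L^2H^3_{D\setminus B}(X\setminus B)$. Hence Lemma \ref{support} applies. It gives
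a class
$$
\mu\in L^3H^5_D(X)=L_1H_3(D),\ \ \ \mu|_{D\setminus B}=c\cdot u,
$$
whose image in $L_1H_3(X)$ belongs to $\langle a,b,c\rangle$.

\begin{proposition}
\label{value}
We have $\pi_{\ast}\mu=\pm\lambda$ in $L_1H_3(\Gamma)$.
\end{proposition}

{\sl Proof.} By (\ref{one}), $\pi_{\ast}\mu=r\lambda$ for some $r\in\Q$. Restrict
this equality to the open subset $\Gamma^{\circ}\simeq\P^1\times\C^{\ast}$. The
class $\lambda|_{\Gamma^{\circ}}$ is nonzero, because its image in Borel--Moore
homology is the class of $\P^1\times(0,\infty)$.

The preimage of $\Gamma^{\circ}$ lies in $G_1\setminus(G_2\cup B)$ and is a
$\P^1$-bundle over $\Gamma^{\circ}$. On its fibers $G_1$ has degree $-1$, while
$G_2$, $E$, $E'$, and $H$ have degree $0$. So $c$ has degree $-1$ on them. By Lemma
\ref{first} and the projective bundle formula,
$$
(\pi_{\ast}\mu)|_{\Gamma^{\circ}}=
\pm\,\pi_{\ast}\bigl(c\cdot\pi^{\ast}(\lambda|_{\Gamma^{\circ}})\bigr)=
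\mp\,\lambda|_{\Gamma^{\circ}} .
$$
Hence $r=\mp 1$, which proves the proposition.

\smallskip

{\sl Proof of Theorem A.} Consider the homomorphism
$$
\Phi\circ\pi_{\ast}:L_1H_3(X)\to\C/\Per(\Omega_\varepsilon).
$$
Since $H^3(X)=0$, Lemma \ref{vanish} shows that it vanishes on the indeterminacy
(\ref{ind}). By Proposition \ref{value}, it therefore takes the same value
$\pm\Phi(\lambda)$ on all elements of $\langle a,b,c\rangle$. This value is nonzero
by the choice of $\varepsilon$. Hence $0\notin\langle a,b,c\rangle$, and Theorem A
is proved.

\begin{corollary}
For any $n\geq 4$ there is a simply connected smooth projective variety of
dimension $n$ with a nontrivial rational Massey product of three divisor classes.
Its rational morphic cochain algebra is not formal.
\end{corollary}

Indeed, pull back $a,b,c$ to $X\times\P^{n-4}$. Their Massey product is defined,
and its restriction to $X\times\{pt\}$ is contained in $\langle a,b,c\rangle$.

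\smallskip

{\bf 3.4. Inheritance of the product by blow-ups.}

In this subsection we prove Theorem B in a more precise form.

\smallskip

\noindent
{\bf Theorem B} {\it Let $V$ be a smooth complex projective variety of dimension
$n\geq 6$. There is an iterated blow-up $\widetilde V$ of $V$ along smooth centers
with a nontrivial Massey product in $L^4H^7(\widetilde V)$ of three cycle classes,
of codimensions $1$, $2$, and $1$.}

\smallskip

{\sl Proof.} Blow up a point of $V$ and embed $Y\subset\P^5$ linearly into the
exceptional divisor $\P^{n-1}$. The hyperplane class of $Y$ is the restriction of
minus this divisor. Next blow up the ambient variety along the centers listed in
\S 3.3. We obtain a smooth variety $V_1$ in which the strict transform of $Y$ is
$X$. The classes $G_1$, $G_2$, $E$, $E'$, and $H$ are restrictions of divisor
classes on $V_1$. Hence so are $a,b,c$, and we denote their extensions and all
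their pull-backs by the same letters.

Let $\widetilde V$ be the blow-up of $V_1$ along $X$. Let $j:\E\to\widetilde V$ be
its exceptional divisor and $p:\E\to X$ the projection. By the projection formula,
$$
a\cdot b[\E]=j_{\ast}p^{\ast}(ab|_X)=0,\ \ \ \
b[\E]\cdot c=j_{\ast}p^{\ast}(bc|_X)=0 .
$$
So the product $\langle a,b[\E],c\rangle$ is defined on $\widetilde V$.

Suppose that it is trivial. Then $\langle a,b\xi,c\rangle$ is trivial on $\E$,
where $\xi=j^{\ast}[\E]$. Take $m\in\langle a,b,c\rangle$ on $X$. By (\ref{jug}),
the class $m\xi$ belongs to $\langle a,b\xi,c\rangle$, and therefore
$$
m\xi=ay+y'c,\ \ \ y,y'\in L^3H^5(\E).
$$
The morphic cohomology of $\E$ is a free module over that of $X$ with the basis
$1,\xi,\dots,\xi^{n-5}$, and $n-5\geq 1$. Comparing the coefficients of $\xi$, we
find that $m$ belongs to the subspace (\ref{ind}). This contradicts Theorem A and
proves Theorem B.

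\smallskip

{\bf 3.5. Varieties of dimension at most three.}

It remains to prove Theorem C. Let $V$ be a connected smooth projective variety
with $\dim V\leq 3$. Let $a,b,c$ be cycle classes of codimensions $q_1,q_2,q_3$
such that $ab=bc=0$. If one of the classes vanishes, then the product is trivial.
Otherwise all $q_i$ are positive, since a nonzero class of codimension $0$ is
invertible.

Put $q=q_1+q_2+q_3$. Since $q\geq\dim V$, the product lies in the group
$$
L^qH^{2q-1}(V)\simeq H^{2q-1}(V).
$$
This group vanishes unless $\dim V=3$ and $q_1=q_2=q_3=1$. We assume that these
equalities hold.

Take $m\in\langle a,b,c\rangle$. The cycle map takes Massey products into Massey
products, and the latter are trivial in $H^{\ast}(V)$ by formality
(see \cite{DGMS} and \cite[Corollary 5.3]{Hu2}). Hence
\begin{equation}
\cl(m)\in a\cdot H^3(V)+H^3(V)\cdot c .
\label{sing}
\end{equation}
This is not yet sufficient, because the map $L^2H^3(V)\to H^3(V)$ is not
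surjective in general. We need the following statement.

\begin{lemma}
\label{hodge}
For any divisor class $a$ on $V$ we have
$$
a\cdot H^3(V)=a\cdot\cl(L^2H^3(V)).
$$
\end{lemma}

{\sl Proof.} Let $\omega$ be an ample class. Consider the Hodge substructure
$$
\Lambda=a\cdot H^1(V)+\omega\cdot H^1(V)\subset H^3(V).
$$
Since $L^1H^1(V)\simeq H^1(V)$, it lies in $\cl(L^2H^3(V))$. It is the orthogonal
sum of $\omega\cdot H^1(V)$ and a Hodge substructure of the primitive cohomology.
By the Hodge--Riemann relations, the intersection form is nondegenerate on both
summands. Hence $H^3(V)=\Lambda\oplus\Lambda^{\perp}$.

If $y\in\Lambda^{\perp}$, then $ay$ has zero product with every class from
$H^1(V)$. So $ay=0$ by Poincar\'e duality. Thus $a\cdot H^3(V)=a\cdot\Lambda$, which
proves the lemma.

\smallskip

Apply Lemma \ref{hodge} to $a$ and to $c$. Since $\cl$ is injective on $L^3H^5(V)$,
it follows from (\ref{sing}) that $m$ belongs to
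$a\cdot L^2H^3(V)+L^2H^3(V)\cdot c$. Hence $\langle a,b,c\rangle$ is trivial, and
Theorem C is proved.

\end{document}
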